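\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\SDiff}{\mathrm{SDiff}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\svect}{\mathfrak{svect}}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\title{Classification of coadjoint orbits for symplectomorphism groups of surfaces beyond the generic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

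\begin{document}
\maketitle

\begin{abstract}
For a compact symplectic surface, with or without boundary, we classify the coadjoint orbits of the symplectomorphism group whose vorticity is real analytic in suitable local charts. This covers all Morse orbits, all real-analytic orbits, and every orbit outside a set of infinite codimension. We also treat the identity component and the Hamiltonian subgroups. Finally, we prove that orbits with arbitrary smooth vorticity cannot be classified by countably many Borel Casimirs, or by countable decorated graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

An ideal fluid on a surface $M$ moves along a coadjoint orbit of the group $\SDiff(M)$ of area-preserving diffeomorphisms. The problem of finding all invariants of these orbits was posed in \cite[Section I.5]{AK}. It has been solved for generic orbits, those whose vorticity is a simple Morse function. This was done by Izosimov, Khesin and Mousavi \cite{IKM} for closed surfaces, by Izosimov and Khesin \cite{IK} for vorticities constant on boundary components, and by Kirillov \cite{K} for general surfaces with boundary. Closed non-orientable surfaces are treated in \cite{IKK}. In each case the answer is a Reeb graph carrying a measure and circulation data.

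The simple Morse condition fails in generic one-parameter families and for many symmetric flows. Without it the Reeb graph data are incomplete (Example~\ref{ex:torus}). We study two problems.
\begin{enumerate}
\item Classify coadjoint orbits of $\SDiff(M)$, and functions up to a symplectomorphism, without a genericity assumption.
\item Do the same for the identity component $\SDiff_0(M)$ and for the Hamiltonian group. For surfaces with boundary this is left open in \cite[Section 5]{K}, even in the Morse case.
\end{enumerate}

We solve both problems for \emph{tame} vorticities, those which become real analytic in some smooth chart near each point. Their critical points may be arbitrarily degenerate, may lie on the boundary, may share a level, and may form curves. The area form is only assumed smooth. The Reeb graph is replaced by the \emph{skeleton}, the union of the singular levels and the boundary. It carries a Taylor series at each node, a series of renormalized transit times on each arc, a period function on each face, and a circulation class. Theorems~\ref{thm:functions} and~\ref{thm:orbits} show that these invariants are complete and describe all the values they take. Theorem~\ref{thm:ham} deals with the subgroups.

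One would like to drop the tameness assumption too. Theorem~\ref{thm:wild} shows that this is impossible: if a single flat minimum is allowed, no Borel classification by numerical invariants or by countable structures exists.

Several ingredients come from earlier work. The measure, the circulations, and the use of twists to adjust circulations are taken from \cite{IKM,K}. The reduction to a cohomological equation goes back to \cite{Mo,CV,Fr}, and smooth relative cohomology of germs of finite codimension was studied by Roche \cite{Ro}. For nondegenerate saddles, series like our transit series occur in \cite{DMT,Bo,Kr,ZM}. Martynchuk and V\~u Ng\d{o}c \cite{MV} classified germs of type $A_k$ in the smooth category and showed that the action variable is not a complete invariant for them. Our argument uses no normal forms, which is why it applies to all tame singularities at once. It relies on an approximation theorem of Tougeron \cite{To} and on the \L ojasiewicz inequality. The negative result applies Hjorth's theory of turbulence \cite{Hj}.

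Section~\ref{sec:local} contains the local constructions. Functions are classified in Section~\ref{sec:global} and orbits in Section~\ref{sec:orbits}. Section~\ref{sec:concl} lists remaining questions, and the Appendix recalls the dual spaces and the link with hydrodynamics.

\section{Local invariants of functions up to a symplectomorphism}\label{sec:local}

\subsection{Preliminaries}

In the whole paper $(M,\omega)$ is a compact connected symplectic surface whose boundary may be empty. Smooth means $C^\infty$, and cohomology has real coefficients. A form is \emph{flat} on a set if its coefficients vanish there with all derivatives. Charts at boundary points take values in the upper half-plane.

\begin{definition}
A non-constant smooth function $F\colon M\to\R$ is \emph{tame} if every point of $M$ has a smooth chart in which $F$ is the restriction of a real-analytic function.
\end{definition}

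\begin{example}
Non-constant real-analytic functions are tame. So is every function whose germs all have finite multiplicity, meaning that the ideal $(F_p,F_q)$, or $(F_p,qF_q)$ at a boundary point, has finite codimension in $\R[[p,q]]$. Indeed, such germs are polynomial in suitable charts \cite{AGV,Ar}. The germs of infinite multiplicity have infinite codimension, so all members of a generic family with finitely many parameters are tame. Morse--Bott circles and boundary components which are regular levels are allowed too.
\end{example}

Let $F$ be tame. Since $M$ is connected, $F$ is nowhere locally constant. We call a point $O$
\begin{itemize}
\item \emph{regular} if $dF(O)\ne0$ and, when $O\in\partial M$, also $d(F|_{\partial M})(O)\neq0$;
\item \emph{ordinary} if $F=F(O)\pm y^k$, $k\ge1$, in coordinates $(x,y)$ centered at $O$ in which $M$ is the plane or the half-plane $\{y\ge0\}$;
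\item \emph{singular} if it is neither regular nor ordinary.
\end{itemize}
Let $K$ be the set of non-regular points, and put $c=F(O)$. The following standard facts about analytic germs hold near $O$. The set $K$ lies in $\{F=c\}$. The latter consists of $O$ and finitely many \emph{half-branches}, each of which lies in $\partial M$ or is disjoint from it. The points of a half-branch $\ell$ are ordinary, with a common \emph{multiplicity} $k$. In particular, there are finitely many singular points.

Along $\ell$ the equation $F=c\pm y^k$ defines a smooth function $y$ with $dy\neq0$, unique up to sign. We call it the \emph{first integral} of $\ell$.

\subsection{Formal and smooth equivalence of germs}

\begin{theorem}[Tougeron \cite{To}]\label{thm:toug}
Let $f(z,w)$ be a real-analytic map germ at $(0,w_0)$, and let $\hat w(z)$ be a formal series with $\hat w(0)=w_0$ and $f(z,\hat w(z))=0$. Then $\hat w$ is the Taylor series of a smooth germ $w(z)$ with $f(z,w(z))=0$.
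\end{theorem}

\begin{lemma}\label{lem:germ}
Let two tame germs $F$ and $G$, both at interior points or both at boundary points, have the same Taylor series in given charts. Then $G\circ\Phi=F$ for a diffeomorphism germ $\Phi$ whose Taylor series in these charts is the identity.
\end{lemma}

\begin{proof}
Pass to charts $z$ and $w$ in which $F$ and $G$ are analytic. The identity series becomes a formal solution $\hat w(z)$ of $G(w)=F(z)$, and Theorem~\ref{thm:toug} applies. In the boundary case $\hat w_2=z_2\hat v$ with $\hat v(0)>0$, and we apply the theorem to the equation $G(w_1,z_2v)=F(z)$ instead.
\end{proof}

Distinct half-branches have finite order of contact. So in a given chart a half-branch is determined by its formal Puiseux expansion, which we call its \emph{label}. The germ $\Phi$ of Lemma~\ref{lem:germ} preserves labels.

A \emph{frame} at $O$ is a chart $(p,q)$ centered at $O$ in which $\omega-dp\wedge dq$ is flat at $O$. We write $\hat F_O\in\R[[p,q]]$ for the Taylor series of $F$ in the frame, and $r=\sqrt{p^2+q^2}$.

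\subsection{Transit time along a half-branch}

\begin{lemma}\label{lem:horn}
Let $\ell$ be a half-branch at $O$ with first integral $y$, and fix a frame. There are an integer $n\ge1$, a rational number $\nu>0$, and a smooth map $\kappa$ from the rectangle $\{0\le t<\eps,\ |u|<\eps\}$ to $M$ with the following properties. If $\ell\subset\partial M$, the variable $u$ is restricted to one sign.
\begin{enumerate}[(i)]
\item The side $t=0$ is mapped to $O$. The rest is mapped diffeomorphically onto a neighborhood of an initial piece of $\ell$. This neighborhood, the \emph{horn} of $\ell$, meets $\partial M$ only if $\ell\subset\partial M$.
\item We have $r=t^n$ and $y=t^\nu u$. The radius in any other frame is $t^n$ times a positive smooth function.
\item A form on the rectangle which is flat on $t=0$ and vanishes for $|u|\geq\eps/2$ defines, after extension by zero, a smooth form near $O$ which is flat at $O$.
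\end{enumerate}
\end{lemma}

\begin{proof}
Take a chart in which $F$ is analytic, and rotate it so that $\ell$ has a Puiseux parametrization $(t^n,\gamma(t))$ with $\gamma=O(t^{n+1})$. Then
\[
F(t^n,\gamma(t)+v)-c=v^kf(t,v),
\]
where $f$ is analytic and $f(t,0)$ has some finite order $m$. For a large integer $N>\max(m,n)$ put $\kappa_0(t,u)=(t^n,\gamma(t)+t^Nu)$. If $\ell\not\subset\partial M$, then $\ell$ has finite order of contact with $\partial M$, so the horn misses $\partial M$ for large $N$. This gives (i).

Near the origin, $F\circ\kappa_0-c$ equals $t^{Nk+m}u^k$ times a unit. Hence $y$ equals $t^\nu u$ times a unit, with $\nu=N+m/k$. By Hadamard's lemma, any chart centered at $O$ composed with $\kappa_0$ is $t^n$ times a nonvanishing smooth vector. Therefore $r^{1/n}$ and $yr^{-\nu/n}$ are $t$ and $u$ times units. Taking them as new coordinates gives (ii).

Every derivative of $\kappa_0^{-1}$ is bounded by a negative power of $t$, and $t^n$ is comparable with $r$. This gives (iii).
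\end{proof}

For a two-form $\eta$, let $\eta/dy$ be the one-form on the curves $y=\mathrm{const}$ defined by $\eta=(\eta/dy)\wedge dy$. If $\eta=w(t,u)\,dt\wedge du$ in the horn, then
\begin{equation}\label{eq:GL}
\eta/dy=t^{-\nu}w(t,t^{-\nu}y)\,dt.
\end{equation}
Fix a curve $\lambda$ transversal to $\ell$, and integrate $\eta/dy$ from the circle $r=\rho$ to $\lambda$. The result is a smooth function of $y$ near $0$. Up to a constant independent of $\rho$, its $j$-th Taylor coefficient is
\[
\frac1{j!}\int_{\rho^{1/n}}^{t_0}t^{-\nu(j+1)}\,\partial_u^jw(t,0)\,dt .
\]
As $\rho\to0$, this coefficient is therefore the sum of a constant, a finite linear combination of $\log\rho$ and negative powers of $\rho$, and $o(1)$. Keeping only the constants, we obtain the \emph{finite part}
\[
\fp\int_O^\lambda\eta/dy\in\R[[y]],
\]
which is linear in $\eta$.

\begin{lemma}\label{lem:frame}
A change of frame adds to $\fp\int_O^\lambda\omega/dy$ a series which depends only on $\hat F_O$, on the label of $\ell$, and on the Taylor series of the transition map. The added series is zero if this Taylor series is the identity.
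\end{lemma}

\begin{proof}
Write $\omega=w\,dt\wedge du$, and let $r'=(t\,e(t,u))^n$ be the new radius. Substitute $t=\tau s$ and $y=\tau^\nu z$. The curve $r'=\tau^n$ has the equation $s\,e(\tau s,s^{-\nu}z)=1$, which has a smooth solution $s(\tau,z)$ near $\tau=z=0$. By \eqref{eq:GL}, the integral of $\omega/dy$ from $r=\tau^n$ to $r'=\tau^n$ equals $\tau^{1-\nu}Q(\tau,\tau^{-\nu}y)$, where
\[
Q(\tau,z)=\int_1^{s(\tau,z)}s^{-\nu}w(\tau s,s^{-\nu}z)\,ds .
\]
The function $Q$ is smooth, so the change of the finite part is determined by its Taylor series at the origin. That series is determined by those of $w$ and $e$, and it vanishes if $e-1$ is flat. For a fixed $F$, the series of $w$ and $e$ depend only on the Taylor series at $O$ of $\omega$ and of the frames. By Lemma~\ref{lem:germ}, the germ $F$ may be replaced by any tame germ with the same Taylor series.
\end{proof}

\begin{lemma}\label{lem:primitive}
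Let $\eta$ be flat at $O$. There is a smooth function $h(t,u)$, flat on $t=0$, such that $dh\wedge dy=\eta$ for small $|u|$. For a transversal $\lambda$ in the horn, the Taylor series of $h|_\lambda$ in $y$ is $\fp\int_O^\lambda\eta/dy$.
\end{lemma}

\begin{proof}
Write $\eta=w\,dt\wedge du$, where $w$ is flat on $t=0$. Multiply $w$ by a compactly supported function of $u$ equal to $1$ near $0$, and put
\[
h(t,u)=t^{1-\nu}\int_0^1s^{-\nu}w(st,s^{-\nu}u)\,ds .
\]
Differentiation produces only negative powers of $s$ and $t$, while every derivative of $w$ at $(st,\cdot)$ is $O((st)^N)$ for all $N$. So $h$ is smooth and flat on $t=0$.

In the coordinates $(t,y)$, the function $h$ is the integral of \eqref{eq:GL} from $0$ to $t$. Hence $dh\wedge dy=\eta$ where the cutoff equals $1$. The Taylor coefficients of $h$ in $y$ tend to zero as $t\to0$, which gives the last claim.
\end{proof}

\section{Global classification of functions on symplectic surfaces}\label{sec:global}

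\subsection{The skeleton of a function}

Let $F$ be tame. As in \cite{K}, a \emph{level} is a connected component of a level set. Let $\Sigma=\Sigma_F$ be the union of the levels which meet $K$. By compactness and the local description above, there are finitely many of them. The finite graph
\[
S=S_F=\Sigma\cup\partial M
\]
is the \emph{skeleton} of $F$. It may contain isolated points and circles without vertices.

The \emph{nodes} are the singular points together with the regular points of $\Sigma\cap\partial M$. The \emph{arcs} are the components of the complement of the nodes in $\Sigma$. An arc is an open interval or a circle. It consists of ordinary points, so it has a multiplicity and a first integral $y$. For an oriented arc we fix the sign of $y$ by requiring $dx\wedge dy>0$, where $x$ increases along the arc.

The \emph{faces} are the components of $M\setminus\Sigma$, and there are finitely many. A level in a face $U$ is a circle or a segment, and it has a neighborhood trivially fibered by levels. Thus the levels in $U$ form a connected one-manifold on which $F$ is a local homeomorphism. It follows that $F$ fibers $U$ over an open interval $(c_-,c_+)$ with connected fibers. Accordingly, $U$ is a \emph{cylinder} or a \emph{rectangle}, and it has two \emph{ends}, at $c_-$ and $c_+$. These are the solid and dashed edges of the Reeb graph in \cite{K}.

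\begin{remark}\label{rem:glue}
Up to homeomorphism, $(M,F)$ is described by finitely many combinatorial data and the values of $F$ on $\Sigma$. Indeed, $M$ is glued from a block $\{r\le\eps,\ |F-c|\le\eps'\}$ for each node, with $\eps'\ll\eps$, a band $\{|y|^k\le\eps'\}$ for each arc, and a cylinder or rectangle for each face.

Conversely, start with the blocks of any finitely many non-constant analytic germs, and possibly some closed bands. Join the half-branches in pairs by bands, respecting the orientation, the boundary, the values $c$, the multiplicities, and the signs of $F-c$. Then pair the upper and lower boundary levels, joining a level $c+\eps'$ to a level $c'-\eps'$ of the same type with $c'>c$. Any such gluing gives a surface with a tame function.
\end{remark}

Choose frames at the nodes, and let $\eta$ be a two-form. For an oriented arc $a$ from $O_0$ to $O_1$, the \emph{transit series} is
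\[
T_a(\eta)=\fp\int_{O_0}^\lambda\eta/dy-\fp\int_{O_1}^\lambda\eta/dy\in\R[[y]],
\]
where $\lambda$ is any transversal to $a$. If $a$ is a circle, $T_a(\eta)$ is the Taylor series of $\oint\eta/dy$. Reversing $a$ replaces $y$ by $-y$ in this series. For a face $U$, the \emph{period} is
\[
P_U(\eta)(s)=\int_{U\cap\{F=s\}}\eta/dF,\qquad c_-<s<c_+,
\]
with the levels oriented so that $P_U(\omega)>0$. Thus $P_U(\omega)$ is the density of the measure on the Reeb graph.

\subsection{The cohomological equation}

On a face $U$ put $\delta=\min(F-c_-,c_+-F)$. A smooth function or vector field on $U$ is \emph{moderate} if each of its derivatives is $O(\delta^{-N})$ for some $N$. It is \emph{rapid} if each derivative is $O(\delta^N)$ for all $N$. We use the same words for functions on $(c_-,c_+)$. A rapid function on $U$, extended by zero, is smooth on $M$ and flat on $\Sigma$.

\begin{lemma}\label{lem:face}
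Let $U$ be a face.
\begin{enumerate}[(i)]
\item The functions $P_U(\omega)$ and $1/P_U(\omega)$ are moderate.
\item If $\eta$ is flat on $\Sigma$, then $P_U(\eta)$ is rapid.
\item If moreover $P_U(\eta)=0$, then $\eta=dh\wedge dF$ on $U$ for a rapid function $h$ which vanishes on $U\cap\partial M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $M$ by charts $(z_1,z_2)$ in which $F$ is analytic. In an interior chart take the vector field $F_{z_1}\partial_{z_1}+F_{z_2}\partial_{z_2}$, and in a boundary chart take $F_{z_1}\partial_{z_1}+z_2F_{z_2}\partial_{z_2}$. A partition of unity gives a field $Z$ tangent to $\partial M$, with $ZF>0$ outside $K$.

We use the \L ojasiewicz inequality \cite[Theorem 6.4]{BM}: if $f,g$ are continuous subanalytic functions on a compact subanalytic set and $f^{-1}(0)\subset g^{-1}(0)$, then $|g|^N\le C|f|$ for some $C,N$. Near a point of $\Sigma$ with value $c$ we have $K\subset\{F=c\}\subset\Sigma$. Applying the inequality in the charts, we obtain on $U$
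\begin{equation}\label{eq:loj}
\operatorname{dist}(\cdot,\Sigma)^N\le C\delta,\qquad \delta^N\le C\,ZF .
\end{equation}
By the first inequality, a function flat on $\Sigma$ is rapid on $U$. By the second, the field $W=Z/(ZF)$ is moderate. It satisfies $WF=1$, so its flow takes levels to levels.

Define $X$ by $i_X\omega=dF$, and put $Dg=Wg+(\operatorname{div}W)g$. Then $dh\wedge dF=(Xh)\omega$ and $[X,W]=(\operatorname{div}W)X$. Consequently
\begin{equation}\label{eq:comm}
X(Wh)=D(Xh),\qquad \frac{d}{ds}P_U(g\omega)=P_U((Dg)\omega).
\end{equation}
The operator $D$ preserves moderate functions and rapid functions.

Write $P=P_U(\omega)$. This is the time the flow of $X$ needs to traverse a level. Take a metric with area form $\omega$. For $s\notin F(K)$, Green's formula on $\{F\le s\}$ bounds $\int_{F=s}|\nabla F|\,dl$ by a constant independent of $s$. Since $|\nabla F|\geq\delta^N/C$ on $U$, we get
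\[
P=\int\frac{dl}{|\nabla F|}\le C\delta^{-2N}.
\]
By continuity this holds for all $s\in(c_-,c_+)$.

For a lower bound, let $x(t)$, $0\le t\le P$, traverse a level. If the level is a circle, let $\rho$ be a suitable coordinate of a fixed embedding of $M$ in Euclidean space. If it is a segment, let $\rho$ be a fixed defining function of $\partial M$. In both cases $\rho(x(0))=\rho(x(P))$, and \eqref{eq:loj} gives $|X\rho(x(0))|\ge\delta^N/C$. Since $X^2\rho$ is bounded, Rolle's theorem gives $P\ge\delta^N/C$ with a larger $C$.

By \eqref{eq:comm}, the $j$-th derivative of $P_U(g\omega)$ is at most $P\max|D^jg|$ in absolute value, the maximum being taken over the level. This proves (i) and (ii).

For (iii), write $\eta=g\omega$. Choose a trajectory $\lambda$ of $W$, which meets each level in $U$ once. If $U$ is a rectangle, take one of its sides. Solve $Xh=g$ with $h|_\lambda=0$. Since $P_U(\eta)=0$, the solution is single-valued on a cylinder and vanishes on both sides of a rectangle.

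Now $W^jh$ vanishes on $\lambda$, and $X(W^jh)=D^jg$ by \eqref{eq:comm}. Hence $|W^jh|\le P\max|D^jg|$, and $X^iW^jh=X^{i-1}D^jg$ for $i\ge1$. All these functions are $O(\delta^N)$ for every $N$. Any smooth field $Y$ on $M$ equals $\omega(Y,W)X+(YF)W$. So every derivative of $h$ is a combination of the $X^iW^jh$ with moderate coefficients, and $h$ is rapid.
\end{proof}

Call a one-form $\sigma$ on $M$ \emph{tangential} if $\sigma\wedge dF=0$ and the pull-back of $\sigma$ to $\partial M$ is zero. In this case $P_U(d\sigma)=0$, by Stokes' formula on the region between two levels.

Suppose that a smooth function $\tau_a(y)$ is given for each arc $a$. For $s$ near an end $c$ of a face $U$, put
\[
E_{U,c}[\tau](s)=\sum\tau_a(y(s))\,|y'(s)| .
\]
The sum runs over the sides of arcs adjacent to this end, and $y(s)=\pm|s-c|^{1/k}$ is the value of the first integral on that side at the level $s$.

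\begin{proposition}\label{prop:cohom}
Let $\eta$ be a two-form flat at the nodes.
\begin{enumerate}[(i)]
\item If $\tau_a$ has Taylor series $T_a(\eta)$ for each $a$, then $P_U(\eta)-E_{U,c}[\tau]$ is flat at $c$, for each end $c$ of each face $U$.
\item If all $T_a(\eta)$ and all $P_U(\eta)$ vanish, then $\eta=d\sigma$ for a tangential form $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume first that all $T_a(\eta)$ vanish. Let $a$ be an arc from $O_0$ to $O_1$. Lemma~\ref{lem:primitive} gives solutions $h_0,h_1$ of $dh\wedge dy=\eta$ in the horns at its ends. Continue them along $a$. Their difference is a function of $y$ with Taylor series $T_a(\eta)=0$. Let $\chi$ pass from $1$ to $0$ in the middle of $a$, and put $h=\chi h_0+(1-\chi)h_1$. Then $dh\wedge dy-\eta$ is flat on $a$.

If $a$ is a circle with coordinate $x\bmod1$, a solution gains a flat function $\tau(y)$ after one turn. Subtracting $x\tau(y)$ gives a single-valued $h$ with the same property.

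Let $\theta$ be a cutoff function which equals $1$ near $a$, is supported in a thin neighborhood of $a$, and depends only on $u$ near the ends of $a$. By Lemma~\ref{lem:horn}, the form $\sigma_a=\theta h\,dy$ is smooth on $M$, flat at the nodes, and tangential. It vanishes near every point of the other arcs. Thus $\eta'=\eta-\sum d\sigma_a$ is flat on $\Sigma$, and it has the same periods as $\eta$. Lemma~\ref{lem:face}(ii) now gives (i) in this case. Lemma~\ref{lem:face}(iii), applied to $\eta'$ on each face, gives (ii).

For (i) in general, take coordinates $(x,y)$ near a point of each arc and put
\begin{equation}\label{eq:bump}
\eta_a=\tau_a(y)\,\chi_1(x)\chi_2(y)\,dx\wedge dy .
\end{equation}
Here $\chi_1,\chi_2\ge0$ have small supports, $\int\chi_1=1$, and $\chi_2=1$ near $0$. The form $\sum\eta_a$ has the same transit series as $\eta$, and its periods near the ends are $E_{U,c}[\tau]$. Apply the previous case to $\eta-\sum\eta_a$.
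\end{proof}

\subsection{Measured skeleta}

\begin{definition}\label{def:skeleton}
A \emph{measured skeleton} consists of a tame function $F$ on a compact connected oriented surface $M'$, positively oriented charts at its nodes, a series $T_a\in\R[[y]]$ for each oriented arc, and a positive smooth function $P_U$ on $F(U)$ for each face. Reversing $a$ replaces $T_a(y)$ by $T_a(-y)$. We require two conditions, in which $\omega_0$ is any area form for which the charts are frames.
\begin{enumerate}[(i)]
\item $T_a(0)>0$ whenever the integral $\int_a\omega_0/dy$ converges.
\item If $\tau_a$ has Taylor series $T_a-T_a(\omega_0)$ for each $a$, then $P_U-P_U(\omega_0)-E_{U,c}[\tau]$ is flat at $c$, for each end $c$ of each face $U$.
\end{enumerate}
The measured skeleton is \emph{compatible} with $(M,\omega)$ if $M'$ is diffeomorphic to $M$ and $\sum_U\int P_U\,ds=\int_M\omega$.
\end{definition}

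By Proposition~\ref{prop:cohom}(i), the choice of $\omega_0$ does not matter. A tame function on $(M,\omega)$, with a choice of frames, has the compatible measured skeleton $T_a=T_a(\omega)$, $P_U=P_U(\omega)$.

A \emph{change of frames} in a measured skeleton is given by a formal symplectic map at each node, preserving the half-plane at boundary nodes. It acts on $\hat F_O$ by substitution and on the $T_a$ as in Lemma~\ref{lem:frame}.

\begin{definition}\label{def:iso}
An \emph{isomorphism} between measured skeleta with functions $F$ and $G$ is an orientation-preserving homeomorphism $\phi$ of the surfaces such that
\begin{enumerate}[(i)]
\item $G\circ\phi=F$, and $\phi$ maps the nodes onto the nodes and the arcs onto the arcs, preserving multiplicities;
\item $P_{\phi(U)}=P_U$ for every face;
\item after a change of frames, $\hat G_{\phi(O)}=\hat F_O$ for every node, $\phi$ preserves the labels of half-branches, and $T_{\phi(a)}=T_a$ for every oriented arc.
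\end{enumerate}
\end{definition}

Note that $\phi$ is neither smooth nor area-preserving. The function $F$ in Definition~\ref{def:skeleton} is thus only a carrier for the finite gluing data of Remark~\ref{rem:glue} and the series $\hat F_O$.

\subsection{Classification of tame functions up to a symplectomorphism}

\begin{theorem}\label{thm:functions}
Tame functions on $(M,\omega)$, up to a symplectomorphism, correspond bijectively to isomorphism classes of measured skeleta compatible with $(M,\omega)$. More precisely:
\begin{enumerate}[(i)]
\item Two tame functions satisfy $G\circ\Phi=F$ for some $\Phi\in\SDiff(M)$ if and only if their measured skeleta are isomorphic. Every isomorphism $\phi$ is isotopic to such a $\Phi$ through homeomorphisms which map $S_F$ onto $S_G$.
\item Every compatible measured skeleton is isomorphic to that of a tame function on $(M,\omega)$.
\end{enumerate}
\end{theorem}

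\begin{proof}
A symplectomorphism with $G\circ\Phi=F$ is itself an isomorphism. Conversely, let $\phi$ be an isomorphism, and fix frames as in Definition~\ref{def:iso}(iii).

\emph{Step 1: a diffeomorphism.} At each node $O$, Lemma~\ref{lem:germ} gives a germ $\Phi_O$ with $G\circ\Phi_O=F$ whose Taylor series in the frames is the identity. It acts on half-branches in the same way as $\phi$.

Take an oriented arc $a$, and coordinates $(x,y)$ along $a$ and $\phi(a)$ in which $y$ is the first integral. Near the ends of $a$, the germs $\Phi_O$ have the form $(x,y)\mapsto(f(x,y),y)$ with $f_x>0$. Extend $f$ along $a$, keeping $f_x>0$. If $a$ is a circle, take $f=x$. This gives a diffeomorphism $\Phi_0$ between neighborhoods of $\Sigma_F$ and $\Sigma_G$ with $G\circ\Phi_0=F$.

The map $\Phi_0$ sends the two ends of a face $U$ to the two ends of $\phi(U)$. Trivialize both faces over $(c_-,c_+)$. Near each end, $\Phi_0$ is a path of orientation-preserving diffeomorphisms of a circle or a segment. These groups are connected, so $\Phi_0$ extends to a diffeomorphism of $M$ with $G\circ\Phi_0=F$.

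The homeomorphism $\phi^{-1}\Phi_0$ preserves the orientation, each node, each oriented edge of $S_F$, and each face. The components of $M\setminus S_F$ are discs and annuli. By Alexander's trick, $\phi^{-1}\Phi_0$ is isotopic, through homeomorphisms preserving $S_F$, to a product of Dehn twists in the cylinders. These twists can be represented by diffeomorphisms preserving $F$. After composing $\Phi_0$ with their inverses, we may assume that $\Phi_0$ is isotopic to $\phi$ as required.

\emph{Step 2: correction of the area form.} The form $\eta=\Phi_0^*\omega-\omega$ is flat at the nodes, and its periods vanish by Definition~\ref{def:iso}(ii). The frames pulled back by $\Phi_0$ agree with the given ones up to flat terms. So Lemma~\ref{lem:frame} and Definition~\ref{def:iso}(iii) give $T_a(\eta)=0$. By Proposition~\ref{prop:cohom}(ii), $\eta=d\sigma$ with $\sigma$ tangential.

Put $\omega_t=\omega+t\eta$ and define $X_t$ by $i_{X_t}\omega_t=-\sigma$. This field is tangent to $\partial M$ and annihilates $F$. Its flow $\Theta_t$ preserves $F$ and $S_F$, and satisfies $\Theta_t^*\omega_t=\omega$. The map $\Phi=\Phi_0\circ\Theta_1$ proves (i).

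\emph{Step 3: realization.} Take a compatible measured skeleton on $M'$, and $\omega_0$ as in Definition~\ref{def:skeleton}. Multiplying $\omega_0$ by a function which is small on a long compact part of an arc $a$, and equals $1$ near the nodes and the other arcs, we can decrease $T_a(\omega_0)(0)$. It can be made arbitrarily close to $0$ if $\int_a\omega_0/dy$ converges, and arbitrarily negative otherwise. By Definition~\ref{def:skeleton}(i), we may therefore assume that $T_a(\omega_0)(0)<T_a(0)$ for all $a$.

By Borel's lemma, choose $\tau_a$ with Taylor series $T_a-T_a(\omega_0)$. These functions are positive near $0$. Adding the forms \eqref{eq:bump} to $\omega_0$ gives an area form $\omega_1$ with $T_a(\omega_1)=T_a$.

By Definition~\ref{def:skeleton}(ii), applied with $\omega_1$, the difference $P_U-P_U(\omega_1)$ is rapid. By Lemma~\ref{lem:face}(i), so is $P_U/P_U(\omega_1)-1$. Hence the form equal to
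\[
\frac{P_U(F)}{P_U(\omega_1)(F)}\,\omega_1
\]
on each face $U$ extends to a smooth area form $\omega_2$, and $\omega_2-\omega_1$ is flat on $\Sigma$. It has the required frames, transit series and periods. By compatibility and Moser's theorem \cite{Mo,Ba}, $(M',\omega_2)$ is symplectomorphic to $(M,\omega)$. This proves (ii).
\end{proof}

\section{Classification of coadjoint orbits of symplectomorphism groups}\label{sec:orbits}

\subsection{Circulation skeleta}

The regular dual of the Lie algebra of $\SDiff(M)$ is $\svect^*(M)=\Omega^1(M)/d\Omega^0(M)$, and the coadjoint action is by pull-back. The \emph{vorticity} of a coset $[\alpha]$ is $F=d\alpha/\omega$. A coset and its orbit are \emph{tame} if $F$ is tame.

Integration of $\alpha$ over the cycles of $S=S_F$ defines a class $\xi_\alpha\in H^1(S)$ which depends only on the coset. By Stokes' formula, $\xi=\xi_\alpha$ satisfies
\begin{equation}\label{eq:stokes}
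\xi(\partial U)=\int_{c_-}^{c_+}sP_U(s)\,ds\qquad\text{for every face }U.
\end{equation}

\begin{definition}
A \emph{circulation skeleton} is a measured skeleton together with a class $\xi\in H^1(S)$ satisfying \eqref{eq:stokes}. Isomorphisms of circulation skeleta are those isomorphisms of measured skeleta which preserve $\xi$.
\end{definition}

The cohomology of the pair $(M,S)$ is the compactly supported cohomology of $M\setminus S$, which is a union of open discs and annuli. So we have an exact sequence
\begin{equation}\label{eq:exact}
\R^{\{\text{cylinders}\}}\to H^1(M)\to H^1(S)\to\R^{\{\text{faces}\}}\to H^2(M)\to0,
\end{equation}
whose third arrow is $\xi\mapsto(\xi(\partial U))_U$.

\subsection{Coadjoint orbits of the full group}

\begin{theorem}\label{thm:orbits}
Tame coadjoint orbits of $\SDiff(M)$ correspond bijectively to isomorphism classes of circulation skeleta compatible with $(M,\omega)$. More precisely:
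\begin{enumerate}[(i)]
\item Two tame cosets $[\alpha]$ and $[\beta]$ lie in the same orbit if and only if their circulation skeleta are isomorphic. Every isomorphism is isotopic to some $\Phi\in\SDiff(M)$ with $\Phi^*[\beta]=[\alpha]$, through homeomorphisms which map the first skeleton onto the second.
\item Every compatible circulation skeleton is isomorphic to that of a tame coset.
\end{enumerate}
\end{theorem}

The proof needs one lemma, which adapts the twists of \cite{IKM}.

\begin{lemma}\label{lem:twist}
Let $[\alpha]$ have tame vorticity $F$. Take any classes
\[
v\in\ker\bigl(H^1(M,\partial M)\to H^1(S,\partial M)\bigr),\qquad w\in\ker\bigl(H^1(M)\to H^1(S)\bigr).
\]
Then there is a symplectic vector field $X$, vanishing near $S$ and preserving $F$, such that $[i_X\omega]=v$ and its time-one map satisfies $\Psi^*[\alpha]=[\alpha]+w$.
\end{lemma}

\begin{proof}
Both kernels are images of $H^1(M,S)$. This space is spanned by the classes of the forms $b(F)\,dF$ on the cylinders $U$, where $b$ has compact support in $F(U)$. Such a class depends only on $U$ and $\int b(s)\,ds$.

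Choose a function $b_U$ for each cylinder and define $X$ by $i_X\omega=\sum b_U(F)\,dF$. Since $i_Xd\alpha=F\,i_X\omega$ is invariant under the flow, Cartan's formula gives
\[
\Psi^*[\alpha]=[\alpha]+\sum[F\,b_U(F)\,dF].
\]
It remains to note that $\int b_U(s)\,ds$ and $\int s\,b_U(s)\,ds$ can be prescribed independently.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
Cosets in one orbit clearly have isomorphic circulation skeleta. Conversely, let $\phi$ be an isomorphism, and take $\Phi_1$ from Theorem~\ref{thm:functions}(i). The form $\gamma=\Phi_1^*\beta-\alpha$ is closed. Its class restricts to $\phi^*\xi_\beta-\xi_\alpha=0$ in $H^1(S_F)$. Take $\Psi$ from Lemma~\ref{lem:twist} with $v=0$ and $w=-[\gamma]$. Since $\Psi$ acts trivially on $H^1(M)$,
\[
(\Phi_1\circ\Psi)^*[\beta]=\Psi^*[\alpha]+[\gamma]=[\alpha].
\]
This proves (i).

For (ii), realize the measured skeleton by a function $F$ on $(M,\omega)$, using Theorem~\ref{thm:functions}(ii). If $M$ is closed, summing \eqref{eq:stokes} over the faces gives $\int F\omega=0$. So in all cases $F\omega=d\alpha_0$ for some $\alpha_0$. The class $\xi-\xi_{\alpha_0}$ vanishes on every $\partial U$. By \eqref{eq:exact} it is the restriction of the class of a closed form $\gamma$, and $[\alpha_0+\gamma]$ is the required coset.
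\end{proof}

\begin{corollary}\label{cor:dim}
Let $F$ be tame, with zero mean if $M$ is closed. The orbits containing a coset with vorticity $F$ form the quotient, by a finite group, of an affine space of dimension
\[
b_1(S)-\#\{\text{faces}\}+b_2(M).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:exact}, this is the dimension of the space of solutions of \eqref{eq:stokes}. Automorphisms of the measured skeleton act on $H^1(S)$ through a finite group, since $S$ is a finite graph.
\end{proof}

For simple Morse orbits, the theorem of \cite{K} shows that the series $\hat F_O$ and $T_a$ add nothing to the Reeb graph data. This is no longer so when two saddles share a level.

\begin{example}\label{ex:torus}
Let $F=\cos x+\cos y$ on the flat torus. The Reeb graph is a segment, so it has only one circulation function. The skeleton consists of two extrema and two saddles joined by four arcs, and there are two faces. Corollary~\ref{cor:dim} gives a two-parameter family of orbits with vorticity $F$.

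The transit series give further moduli. Orient the arcs along the Hamiltonian flow, and let $a,a'$ be the two arcs leaving one of the saddles. Adding a series to $T_a$ and subtracting it from $T_{a'}$ preserves Definition~\ref{def:skeleton}, with the same $P_U$ and $\hat F_O$.

On the other hand, use frames in which $\hat F_O$ is a series in $pq$. The changes of such frames which preserve the half-axes are $(p,q)\mapsto(pe^{g(pq)},qe^{-g(pq)})$. They commute with the central symmetry, so they change $T_a$ and $T_{a'}$ by the same amount. Hence, up to finitely many symmetries, the series $T_a-T_{a'}$ is an invariant. It is independent of the measured Reeb graph and of the Taylor series at the nodes.
\end{example}

\begin{remark}
Constant vorticity $F=c$ is elementary. If $c=0$, the orbits are those of the mapping class group on $H^1(M)$. If $c\ne0$, then $\partial M\neq\emptyset$, and symplectic flows shift $[\alpha]$ by arbitrary classes with zero boundary periods. The orbit is then determined by the unordered list of boundary circulations. So all real-analytic cosets are covered.
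\end{remark}

\subsection{The identity component and the Hamiltonian groups}

A symplectic field $X$ tangent to $\partial M$ has a class $[i_X\omega]\in H^1(M,\partial M)$. For a linear subspace $V\subset H^1(M,\partial M)$, let $\svect_V(M)$ be the Lie algebra of fields with class in $V$. Let $\SDiff_V(M)$ be the group of time-one maps of time-dependent fields in $\svect_V(M)$. The main cases are:
\begin{itemize}
\item $V=H^1(M,\partial M)$, which gives $\SDiff_0(M)$;
\item $V=\ker(H^1(M,\partial M)\to H^1(M))$, which gives the group $\Ham(M)$ generated by Hamiltonians locally constant on $\partial M$;
\item $V=0$, which gives the group generated by Hamiltonians vanishing on $\partial M$.
\end{itemize}
The regular dual is $\svect_V^*(M)=\svect^*(M)/V^\perp$, where $V^\perp\subset H^1(M)$ is the annihilator of $V$ (see the Appendix).

Let $\phi_t$ be an isotopy of homeomorphisms with $\phi_0=\mathrm{id}$ and $\phi_1(S_F)=S_G$. A relative cycle of $(S_F,\partial M)$ sweeps out a two-chain. Its signed area, computed with a piecewise smooth approximation, depends only on the homotopy class of the isotopy. These areas define a class $A(\phi_t)\in H^1(S_F,\partial M)$.

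\begin{theorem}\label{thm:ham}
Let $[\alpha]$ and $[\beta]$ have tame vorticities $F$ and $G$. Their images in $\svect_V^*(M)$ lie in the same orbit of $\SDiff_V(M)$ if and only if there is an isotopy $\phi_t$ of homeomorphisms, with $\phi_0=\mathrm{id}$, such that
\begin{enumerate}[(a)]
\item $\phi_1$ is an isomorphism between the measured skeleta of $F$ and $G$;
\item $\phi_1^*\xi_\beta-\xi_\alpha$ is the restriction of a class in $V^\perp$;
\item $A(\phi_t)$ is the restriction of a class in $V$.
\end{enumerate}
Two tame functions $F,G$ are equivalent under $\SDiff_V(M)$ if and only if (a) and (c) can be satisfied. For the group $\SDiff_0(M)$ condition (c) follows from (a), and for $V=0$ condition (b) does.
\end{theorem}

\begin{proof}
The \emph{flux} of a symplectic isotopy generated by $X_t$ is $\int_0^1[i_{X_t}\omega]\,dt\in H^1(M,\partial M)$. Its value on a relative cycle is the swept area. Thus the flux is invariant under homotopies with fixed endpoints, and it is additive under composition. In particular, the conditions are necessary.

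We recall the standard argument showing that an isotopy $\Phi_t$ with flux in $V$ ends in $\SDiff_V(M)$ (compare \cite[Chapter 10]{MS}). Choose a linear map $v\mapsto Y_v$ to symplectic fields with $[i_{Y_v}\omega]=v$. Let $f(t)$ be the flux of the isotopy over $[0,t]$, and let $\Theta_t$ be the time-one map of $Y_{f(t)}$. The path $\Theta_t^{-1}\Phi_t$ has zero flux over every interval $[0,t]$, so its generating fields have zero class. Since $\Theta_1\in\SDiff_V(M)$, we get $\Phi_1\in\SDiff_V(M)$.

Now assume (a)--(c). Changing $\beta$ by a closed form with class in $V^\perp$, we may assume that $\phi_1^*\xi_\beta=\xi_\alpha$. Theorem~\ref{thm:orbits}(i) continues $\phi_t$ to an isotopy ending at a symplectomorphism $\Phi$ with $\Phi^*[\beta]=[\alpha]$. During this continuation $S_F$ moves inside $S_G$ and sweeps out no area.

The inclusion of $\SDiff(M)$ into the group of orientation-preserving homeomorphisms is a weak homotopy equivalence; see \cite{Mo,Ba} and \cite{EE,ES,Ep,Ha}. So our isotopy is homotopic, with fixed endpoints, to a smooth symplectic one. Its flux $f$ restricts to $A(\phi_t)$.

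By (c), there is $f'\in V$ such that $f'-f$ restricts to zero in $H^1(S_F,\partial M)$. Take $\Psi$ from Lemma~\ref{lem:twist} with $v=f'-f$ and $w=0$. Then $\Phi\circ\Psi$ is the endpoint of an isotopy with flux $f'$, so it lies in $\SDiff_V(M)$. It pulls $[\beta]$ back to $[\alpha]$.

For functions, use Theorem~\ref{thm:functions} in place of Theorem~\ref{thm:orbits}. This argument shows that under (a) the class $A(\phi_t)$ is always the restriction of a flux, which gives the claim about $\SDiff_0(M)$. The claim about $V=0$ follows from \eqref{eq:stokes} and \eqref{eq:exact}.
\end{proof}

\subsection{Orbits with arbitrary smooth vorticity}

Give $\svect^*(M)$ the quotient $C^\infty$ topology, which is Polish. A \emph{Borel invariant} is a Borel map $I$ from $\svect^*(M)$ to the space of countable structures in a fixed countable language, such that $I$ takes isomorphic values on cosets in one orbit. Real numbers, series and continuous functions can be encoded by rational inequalities. So this notion includes any sequence of Borel Casimirs. It also includes any Borel construction of a countable graph decorated with such objects.

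\begin{theorem}\label{thm:wild}
Let $I$ be a Borel invariant for $\SDiff(M)$, or for any of the groups $\SDiff_V(M)$. Then there are uncountably many cosets, in pairwise distinct orbits of $\SDiff(M)$, on which the values of $I$ are all isomorphic. Their vorticities can be chosen tame away from one point, which is a flat local minimum.
\end{theorem}

We recall the result that we need. Let a Polish group act continuously on a Polish space. Given neighborhoods $\mathcal U$ of a point and $\mathcal V$ of the identity, the \emph{local orbit} is the set of points reached from the given point by finitely many steps from $\mathcal V$ without leaving $\mathcal U$. The action is \emph{turbulent} if all orbits are dense and meager and all local orbits are somewhere dense. By Hjorth's theorem \cite[Theorem 3.18]{Hj}, a Borel map to countable structures which is invariant up to isomorphism under a turbulent action is constant up to isomorphism on a comeager set.

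\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Take an interior Darboux disc $B$ with coordinate $z=(z_1,z_2)$. Choose a function $F$ equal to $c+e^{-1/|z|^2}$ on $B$, and simple Morse away from the origin. Choose the constant $c$ so that $F$ has zero mean, and write $F\omega=d\alpha$.

Let $H(z)=\chi(|z|)z_1z_2/10$, where $\chi$ is supported in $(1/2,2)$ and equals $1$ on $[3/4,3/2]$. Let $\psi^t$ be its Hamiltonian flow. For $0\le t\le1$, the preimages $C_t$ of the unit circle under $\psi^t$ are pairwise distinct ellipses.

Put $r_n=4^{-n-n_0}$, with $n_0$ large. The Hamiltonians $H_n(z)=r_n^2H(z/r_n)$ are supported in disjoint annuli in $B$, and their flows are $\psi_n^t(z)=r_n\psi^t(z/r_n)$. Fix an increasing Lipschitz homeomorphism $\theta\colon\R\to(0,1)$. For $\ba=(a_n)\in\R^\N$ put
\[
F_\ba=F+\sum_n\bigl(F\circ\psi_n^{\theta(a_n)}-F\bigr).
\]
The $C^m$ norm of the $n$-th term is at most $C_mr_n^{-N_m}e^{-1/(4r_n^2)}$, uniformly in $a_n$. So $F_\ba$ is smooth and depends continuously on $\ba$. Its only degenerate critical point is the origin.

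Each term has zero integral. By the Poincar\'e lemma with compact supports, $(F_\ba-F)\omega=d\gamma_\ba$, where $\gamma_\ba$ is supported in $B$ and depends continuously on $\ba$. Put $\alpha_\ba=\alpha+\gamma_\ba$.

Let $\mathcal H$ be the separable Fr\'echet space of sequences with $\sup_n4^{nm}|a_n|<\infty$ for all $m$. It acts on $\R^\N$ by translations. The orbits are dense, since $\mathcal H$ contains the finitely supported sequences, and they are meager. In a convex neighborhood of $\ba$, every point differing from $\ba$ in finitely many places is reached by small steps along a segment. Such points are dense in the neighborhood, so the action is turbulent.

Suppose that $\bb-\ba\in\mathcal H$. Then the Hamiltonian $\sum(\theta(b_n)-\theta(a_n))H_n$ is smooth, and its time-one map $\Theta$ satisfies $F_\ba\circ\Theta=F_\bb$. The form $\Theta^*\alpha_\ba-\alpha_\bb$ is closed and supported in $B$, hence exact. Since $\Theta$ lies in every $\SDiff_V(M)$, Hjorth's theorem applies to $\ba\mapsto I([\alpha_\ba])$. This map is therefore constant up to isomorphism on a comeager set.

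It remains to show that, for a fixed $\ba$, the set of $\bb$ with $[\alpha_\bb]$ in the $\SDiff(M)$-orbit of $[\alpha_\ba]$ is meager. Choose a subsequence $n_j$ with $\theta(a_{n_j})\to t_*$. Suppose that $F_\bb\circ\Phi=F_\ba$ for a diffeomorphism $\Phi$. Then $\Phi$ fixes the origin, and for large $n$ it maps the level $r_nC_{\theta(a_n)}$ onto the level $r_nC_{\theta(b_n)}$. After rescaling we see that
\[
C_{\theta(b_{n_j})}\longrightarrow D\Phi(0)\,C_{t_*}
\]
in the Hausdorff metric. Hence $\theta(b_{n_j})$ converges. The sequences $\bb$ with this property form a meager set. A comeager set thus meets uncountably many orbits.
\end{proof}

\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm:orbits} extends the classification of \cite{K} from simple Morse orbits to all tame ones. Theorem~\ref{thm:ham} answers the two questions of \cite[Section 5]{K} on $\Ham(M)$ and $\SDiff_0(M)$. By Theorem~\ref{thm:wild}, no such classification exists for all smooth vorticities.

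Three matters are not addressed here.
\begin{enumerate}[a)]
\item We use the series $\hat F_O$ modulo formal symplectic changes as invariants, without computing normal forms for them. For finite multiplicity this formal problem is governed by the Brieskorn module; see \cite{Fr,MV}, and \cite{Ko} for boundary points.
\item We do not claim that the tame class is the largest one which can be classified. Particular families of flat singularities may still admit complete invariants.
\item Non-orientable surfaces would require an equivariant version of our construction on the double cover, as in \cite{IKK}.
\end{enumerate}

\appendix
\section{Dual spaces and the Euler equation}

A one-form $\alpha$ defines the functional $X\mapsto\int_M\alpha\wedge i_X\omega$ on symplectic fields tangent to $\partial M$. If it vanishes on $\svect_V(M)$, then testing on Hamiltonians supported in the interior shows that $\alpha$ is closed. For a closed form, the functional is the Poincar\'e--Lefschetz pairing of $H^1(M)$ with $H^1(M,\partial M)$. Hence the regular dual of $\svect_V(M)$ is $\svect^*(M)/V^\perp$.

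Given a metric with area form $\omega$, the Euler equation for a velocity field $v$ reads $\partial_t[\alpha]+L_v[\alpha]=0$, where $\alpha=v^\flat$ \cite{AK}. A smooth solution therefore stays in one coadjoint orbit. In particular, tameness of the vorticity is preserved, and the isomorphism class of the circulation skeleton is a conserved quantity.

\end{document}
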